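\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{propo}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{corol}[teo]{Corollary}
\newtheorem{nota}[teo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sg}{\mathcal G}
\newcommand{\reg}{\mathcal R}
\newcommand{\Per}{\operatorname{Per}}

\title{The periods of the third order Lyness' recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $a\ge0$ we determine the minimal periods of the positive solutions of $x_{n+3}=(a+x_{n+1}+x_{n+2})/x_n$. For each $a\ne1$ all sufficiently large integers, odd or even, are periods, and exactly fourteen positive integers are periods for no value of $a$. We also settle the two questions on the rotation number raised by Cima, Gasull and Ma\~nosa. It is always monotone in the second of the two standard first integrals, and it is monotone in the first one if and only if $a\le6+2\sqrt6$. On the surface that carries the odd periods it is monotone except when $0<a<0.1624\ldots$, in which case it has exactly one critical point.
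\end{abstract}

\noindent{\sl Mathematics Subject Classification:} 39A20, 39A23, 37E45, 14H52.

\noindent{\sl Keywords:} Todd's recurrence, minimal period, rotation number, elliptic curve, theta function.

\tableofcontents

\section{Introduction and main results}

\subsection{The recurrence and its periods}

The positive solutions of the Lyness' recurrence $x_{n+2}=(a+x_{n+1})/x_n$ are well understood. Zeeman \cite{Z} showed that they are governed by rotations, Beukers and Cushman \cite{BC} proved his conjecture that the rotation number is monotone, and the periods were studied in \cite{Z,BR1}. Here we obtain the corresponding description for the third order, or Todd's, recurrence
\begin{equation}\label{rec}
x_{n+3}=\frac{a+x_{n+1}+x_{n+2}}{x_n},\qquad a\ge0,\quad x_1,x_2,x_3>0 .
\end{equation}
Let $\Per(a)$ be the set of minimal periods of its solutions. It is classical that $\Per(1)=\{1,2,8\}$.

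Cima, Gasull and Ma\~nosa \cite[Theorem 1]{CGM} proved that for $0<a\neq1$ the set $\Per(a)$ contains all large even numbers, and that for $a$ in some open set it also contains all large odd numbers. They showed that every even number occurs for some $a$, with the possible exception of $4$, $6$, $10$, $12$, $16$, $18$, $24$, $28$ and $40$. They asked whether these nine numbers occur, whether the open set is $(0,1)\cup(1,\infty)$, and what $\Per(a)$ is. Bastien and Rogalski \cite{BR2} later studied \eqref{rec} with further invariants and proved that some integers are not minimal periods; we claim no priority for the exclusion of any particular small period. As far as we know, $\Per(a)$ has not been determined for any $a\neq1$.

Set
\[
x_c=1+\sqrt{1+a},\qquad \sigma_a=\frac1{2\pi}\arccos\frac{1+x_c}{2x_c}.
\]
The function $\sigma_a$ is increasing, $\sigma_1=1/8$, and $\sigma_a\to1/6$ as $a\to\infty$. Let $a_0\simeq0.1624$ be the solution of $2a(2+\sqrt{1+a})=1$. For $0<a<a_0$, Theorem \ref{onG} below defines a number $\tau_a\in(1/9,\sigma_a)$, the value of an explicit quotient of elliptic integrals at its only critical point. We define two intervals:
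\[
\begin{array}{c|cccc}
 & a=0 & 0<a<a_0 & a_0\le a<1 & a>1\\ \hline
J_a & (1/9,\sigma_0) & [\tau_a,1/8) & (\sigma_a,1/8) & (1/8,\sigma_a)\\
I_a & (2/9,1/4) & (2\tau_a,1/4) & (2\sigma_a,1/4) & (1/4,2\sigma_a)
\end{array}
\]
Throughout, $p/q$ denotes an irreducible fraction. Our main result is the following.

\begin{teo}\label{main}
\begin{itemize}
\item[(i)] For every $a\ge0$, $a\neq1$,
\[
\Per(a)=\{1,2\}\cup\{q:\ p/q\in J_a\text{ for some }p\}\cup\{2q:\ p/q\in I_a\text{ for some }p\}.
\]
\item[(ii)] For every $a\ge0$, $a\ne1$, all sufficiently large integers belong to $\Per(a)$. Moreover, $\Per(a)\subset\Per(a')$ whenever $1<a<a'$ or $0<a'<a<1$.
\item[(iii)] A positive integer belongs to $\Per(a)$ for some $a>0$ if and only if it is not one of
\[
3,\ 4,\ 5,\ 6,\ 9,\ 10,\ 11,\ 12,\ 16,\ 18,\ 21,\ 24,\ 28,\ 40 .
\]
\end{itemize}
\end{teo}

Section \ref{dds} states our results on rotation numbers and deduces Theorem \ref{main} from them. Sections \ref{sets} and \ref{dyn} describe the invariant curves and the dynamics on them. Sections \ref{rot} and \ref{per} prove the results of Section \ref{dds}. Two computations are postponed to the appendices.

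\subsection{The associated dynamical system}\label{dds}

Consider the diffeomorphism $F(x,y,z)=(y,z,(a+y+z)/x)$ of $O^+=(0,\infty)^3$, and write
\[
b=a-1 .
\]
The functions
\[
W=\frac{(1+x)(1+z)}{y},\qquad W\circ F=\frac{(1+y)(a+x+y+z)}{xz}
\]
are interchanged by $F$; see \cite{MT,CGM2}. The first integrals used in \cite{CGM} are
\begin{align*}
V_1&=W\cdot(W\circ F),\\
V_2&=\frac{(1+x+y)(1+y+z)(a+x+y+z+xz)}{xyz}=(1+W)(1+W\circ F)-b,
\end{align*}
and the invariant surface introduced there is $\sg=\{W=W\circ F\}$. Let $k_c$ and $h_c$ be the values of $V_1$ and $V_2$ at the fixed point $(x_c,x_c,x_c)$. Thus $k_c=\lambda_c^2$, where $\lambda_c=x_c+2+1/x_c\ge9/2$.

A nonempty level set $\{V_1=k,\ V_2=h\}$ is the fixed point, a $2$-periodic orbit, a circle in $\sg$, or a pair of circles outside $\sg$ which are interchanged by $F$ (Proposition \ref{topo}). On each circle $F^2$ is conjugate to a rotation, with rotation number $\rho(k,h)$. We write $\rho_F(k)$ for the rotation number of $F$ on the circle $\sg\cap\{V_1=k\}$. Rotation numbers are normalized to lie in $[0,1/2]$.

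Question 2 of \cite{CGM} asks whether $\rho_F$ is nonconstant for all $a\ne1$, and what its limit at infinity is. We obtain its whole shape.

\begin{teo}\label{onG}
Let $a\ge0$, $a\neq1$. The function $\rho_F$ is analytic on $(k_c,\infty)$ and tends to $\sigma_a$ as $k\to k_c$. As $k\to\infty$,
\[
\rho_F(k)-\frac18\sim\frac{\log a}{32\log k}\quad\text{if }a>0,\qquad \rho_F(k)\to\frac19\quad\text{if }a=0 .
\]
\begin{itemize}
\item[(i)] If $a>1$ or $a=0$, then $\rho_F$ is strictly decreasing.
\item[(ii)] If $a_0\le a<1$, then $\rho_F$ is strictly increasing.
\item[(iii)] If $0<a<a_0$, then $\rho_F$ has exactly one critical point, which is a nondegenerate minimum. The minimum value $\tau_a$ is an analytic, strictly increasing function of $a$, and $\tau_a\to1/9$ as $a\to0^+$.
\end{itemize}
In particular, the range of $\rho_F$ is $J_a$.
\end{teo}

Question 1 of \cite{CGM}, the analogue of Zeeman's conjecture, asks whether $\rho(k,h)$ is monotone in each variable. The answer depends on $a$.

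\begin{teo}\label{offG}
Let $a\ge0$, $a\neq1$, and set $a_1=6+2\sqrt6$.
\begin{itemize}
\item[(i)] $(a-1)\,\partial\rho/\partial h<0$ everywhere.
\item[(ii)] If $a\le a_1$, then $(a-1)\,\partial\rho/\partial k>0$ everywhere. If $a>a_1$, then $k\mapsto\rho(k,h)$ fails to be monotone for a nonempty open set of values of $h$.
\item[(iii)] The set of rotation numbers of $F^2$ on the invariant circles outside $\sg$ is $I_a$.
\end{itemize}
\end{teo}

\begin{corol}\label{family}
As $a$ runs over $(0,\infty)$, the rotation numbers of $F$ on $\sg$ fill exactly $(1/9,1/6)$, and those of $F^2$ outside $\sg$ fill exactly $(2/9,1/3)$. The odd numbers $q\geq3$ which are not denominators of a fraction $p/q$ in the first interval are $3,5,9,11,21$. The numbers $q\ge2$ which are not denominators of a fraction $p/q$ in the second one are $2,3,5,6,8,9,12,14,20$.
\end{corol}

\begin{nota}
It was suggested in \cite{CGM} that a positive answer to Question 1 would leave only the rotation numbers found there, which lie between $2\sigma_a$ and $1/4$. For $0<a<a_0$ the answer is positive, and yet further rotation numbers appear. This affects the periods. Since $1/9<4/35<\sigma_0$, the period $35$ occurs, but only for $a<a_0$, and it is not detected by linearizing at the fixed point.
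\end{nota}

We reduce $F^2$ to a translation on a cubic, as in \cite{Z,BR1,BMR}, and put the cubic in Tate's normal form, whose relation with Lyness' maps is studied in \cite{GMX}. We then regard the rotation number as a function of the modulus of the cubic. The second derivative of an elliptic logarithm with respect to the modulus is an algebraic expression, up to a power of the period. This principle goes back to Fuchs and Manin \cite{M}, and it underlies the Picard--Fuchs methods of \cite{BC,D}. We derive the formula we need from the heat equation and determine its sign. Non-monotone rotation numbers were found earlier for the $2$-periodic Lyness' recurrence in \cite{CGM3}.

\begin{proof}[Proof of Theorem \ref{main}]
On a circle in $\sg$ the solutions are periodic exactly when $\rho_F=p/q$ is rational, and then their minimal period is $q$. Outside $\sg$ the map $F$ interchanges two circles, so the solutions are periodic exactly when $\rho=p/q$ is rational, and then their minimal period is $2q$. All other points have period $1$ or $2$, and both periods occur. Hence (i) follows from Theorems \ref{onG} and \ref{offG}(iii).

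Every open interval contains irreducible fractions with all sufficiently large denominators \cite[Section 5]{CGM}. Also, $J_a$ and $I_a$ grow as $a>0$ moves away from $1$. This gives (ii).

Finally, if $p/(2q)\in(1/9,1/6)$ is irreducible, so is $p/q\in(2/9,1/3)$. Thus $\sg$ contributes no new even periods to the family, and (iii) follows from Corollary \ref{family}.
\end{proof}

\section{The invariant sets of $F$}\label{sets}

\subsection{The results}

For $k\ge k_c$ put $h_-(k)=(1+\sqrt k)^2-b$, and define $h_+(k)$ by
\begin{equation}\label{hplus}
k=\frac{(2r-b)^2}{r},\qquad h_+(k)=\frac{(r-b)^3}{r},\qquad r\ge x_c^2 .
\end{equation}
Since $x_c^2=a+2x_c>|b|$, both expressions in \eqref{hplus} increase strictly with $r$. Hence $h_\pm$ are continuous, strictly increasing and unbounded, and $h_\pm(k_c)=h_c$.

For $a>0$ the topological part of the next statement is in \cite{CGM}. We give a short proof which covers $a=0$ and provides the equations needed later.

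\begin{propo}\label{topo}
The minimum of $V_1$ is $k_c$, attained only at the fixed point. For $k>k_c$ we have $h_-(k)<h_+(k)$, and $\{V_1=k,\ V_2=h\}$ is
\begin{itemize}
\item[(a)] one circle, contained in $\sg$, if $h=h_-(k)$;
\item[(b)] two circles outside $\sg$, interchanged by $F$, if $h_-(k)<h<h_+(k)$;
\item[(c)] a $2$-periodic orbit if $h=h_+(k)$;
\end{itemize}
and it is empty otherwise.
\end{propo}

So $\rho$ is defined on $\reg=\{(k,h):k>k_c,\ h_-(k)\le h<h_+(k)\}$.

For $\lambda,\mu>0$ let $\Gamma_{\lambda,\mu}=\{W=\lambda,\ W\circ F=\mu\}$. On this set $V_1$ and $V_2$ take the values $k=\lambda\mu$ and $h=(1+\lambda)(1+\mu)-b$. Define
\begin{gather}
E:\quad \eta^2=f(\xi):=4\xi^3+4h\xi^2+\big((k-b)\xi+hk\big)^2,\label{E}\\
C=\frac bk,\qquad \beta=\frac h{k^2},\qquad \Delta=\beta-20\beta C-8\beta C^2-16\beta^2+C(1-C)^3.\label{Cbeta}
\end{gather}
The discriminant of $f$ is $16h^3k^6\Delta$.

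\begin{lem}\label{cubic}
If $\Gamma_{\lambda,\mu}$ is nonempty, it is homeomorphic to the bounded component of $E(\R)$. Either $\Delta=0$ and it is a point, or $\Delta>0$ and it is a circle. In the second case $F^2$ acts on it as the translation of $E$ by the point $(0,-hk)$. The set of pairs $(\lambda,\mu)$ for which the second case holds is open.
\end{lem}

\subsection{Proof of Lemma \ref{cubic}}

We have $V_1\ge\max(x+y+z,1/x,1/y,1/z)$, so $V_1$ is proper and $\Gamma_{\lambda,\mu}$ is compact. Put $X=1+x+\lambda$ and $Y=1+y+\mu$. On the surface $W=\lambda$, that is $z=\lambda y/(1+x)-1$, one has
\[
XY(1+x+y)-h(1+x)(1+y)=xz(1+x)(W\circ F-\mu).
\]
Hence $(X,Y)$ identifies $\Gamma_{\lambda,\mu}$ with the open subset $\{x,y,z>0\}$ of the real cubic
\[
\mathcal C:\quad XY(X+Y-\lambda-\mu-1)=h(X-\lambda)(Y-\mu).
\]
Set $\xi=-XY$ and $\eta=X(h\mu-\xi)-Y(h\lambda-\xi)$. The equation of $\mathcal C$ reads
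\[
X(h\mu-\xi)+Y(h\lambda-\xi)=L,\qquad L:=hk-(1+\lambda+\mu+h)\xi .
\]
Therefore $\eta^2=L^2+4\xi(h\mu-\xi)(h\lambda-\xi)=f(\xi)$. Conversely,
\[
X=\frac{L+\eta}{2(h\mu-\xi)},\qquad Y=\frac{L-\eta}{2(h\lambda-\xi)} .
\]
Since $h>0$, this is a homeomorphism between $\mathcal C(\R)\cap\{XY>0\}$ and $E(\R)\cap\{\xi<0\}$. So $\Gamma_{\lambda,\mu}$ corresponds to a compact open subset of the affine curve $E(\R)$. That curve has at most one bounded component, which is an isolated point, with $\Delta=0$, or an oval, with $\Delta>0$. An oval persists under small changes of $(\lambda,\mu)$, and so do the inequalities $x,y,z>0$ on it.

Suppose that $\Delta>0$. Then $\mathcal C$ has a component birational to $E$, so its projective closure is a smooth cubic isomorphic to $E$. Let $\infty_h=[1:0:0]$, $\infty_v=[0:1:0]$ and $\infty_d=[1:-1:0]$. The point $\infty_d$ is a pole of $\xi$, so it corresponds to the origin of $E$. With this origin, three collinear points add up to $\infty_h+\infty_v$.

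Both $W$ and $W\circ F$ are symmetric in $x$ and $z$. Hence, for an orbit starting in $\Gamma_{\lambda,\mu}$, the pairs $(x_1,x_2)$, $(x_3,x_2)$ and $(x_3,x_4)$ all give points of $\mathcal C$. Thus $F^2$ is the composition of the horizontal involution $M\mapsto\infty_v-M$ and the vertical involution $M\mapsto\infty_h-M$. It is the translation by $\infty_h-\infty_v$. The line $X=0$ meets the cubic at $(0,\mu)$ and twice at $\infty_v$. So $\infty_h-\infty_v$ is the point $(X,Y)=(0,\mu)$, where $(\xi,\eta)=(0,-hk)$. \qed

\subsection{Proof of Proposition \ref{topo}}

The function $\log V_1$ is proper and strictly convex in $(\log x,\log y,\log z)$. Its unique minimum point is fixed by $F$, and its other level sets are spheres.

The fixed points of $F^2$ are the points $(x,y,x)$ with $xy=a+x+y$. Here $r=xy$ takes every value $r\geq x_c^2$ and determines the pair $\{x,y\}$. At these points $V_1$ and $V_2$ are given by \eqref{hplus}. So for $k>k_c$ the sphere $\{V_1=k\}$ contains exactly two fixed points of $F^2$, and they form an orbit of $F$.

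The values of $W$ on this sphere fill a compact interval which is invariant under $\lambda\mapsto k/\lambda$, and so contains $\sqrt k$. The set $\Gamma_{\sqrt k,\sqrt k}$ is invariant by $F$, so it is not a point. By the openness in Lemma \ref{cubic}, the interval is nondegenerate and $\Gamma_{\lambda,k/\lambda}$ is a point at each of its two ends. These points are fixed by $F^2$. As there are no other such points, all the remaining sets $\Gamma_{\lambda,k/\lambda}$ are circles. Since $h=k+1-b+\lambda+k/\lambda$ and $F(\Gamma_{\lambda,\mu})=\Gamma_{\mu,\lambda}$, the result follows. \qed

\section{Dynamics on the invariant circles}\label{dyn}

We use classical facts on elliptic and theta functions \cite[Chapters 20 and 21]{WW}. For $s>0$ let
\[
\theta(t,s)=2\sum_{n\ge0}(-1)^ne^{-(2n+1)^2s}\sin(2n+1)t,\qquad \theta_j=\theta(jt,s).
\]
Then $\partial_s\theta=\partial_t^2\theta$, and $\theta$ has the sign of $\sin t$ for real $t$. Let $\wp$ be the Weierstrass function of the lattice $\pi\Z+4is\Z$, and set
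\begin{equation}\label{As}
A_1=-\frac{\wp''(t)}{\wp'(t)},\qquad A_2=\wp(t)-\wp(2t),\qquad A_3=-\wp'(t),\qquad w=\frac{A_3}{A_2}.
\end{equation}
The duplication formula says that $12\wp(t)=A_1^2+4A_2$. From this and $\wp'''=12\wp\wp'$ we get
\begin{equation}\label{dt}
\partial_tA_1=-4A_2,\qquad \partial_tA_2=2A_1A_2-3A_3,\qquad \partial_tA_3=-A_1A_3 .
\end{equation}

\begin{propo}\label{theta}
For $(k,h)\in\reg$ there are $t\in(0,\pi/2)$ and $s>0$, analytic in $(k,h,a)$, such that $F^2$ is conjugate on the corresponding circles to the rotation with $\rho=t/\pi$. They satisfy $w>0$ and
\begin{equation}\label{quot}
C=1-\frac{A_1}{w}=-\frac{\theta_1^4\theta_4}{\theta_2^5},\qquad
\beta=\frac{A_2}{w^2}=\frac{\theta_1^5\theta_3^3}{\theta_2^8},\qquad
1+\frac C\beta=-\frac{\theta_1^2\theta_5}{\theta_3^3}.
\end{equation}
Moreover $2/9<\rho<1/3$, the number $\rho-1/4$ has the sign of $b$, and $\rho_F(k)=\frac12\rho(k,h_-(k))$.
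\end{propo}

\begin{proof}
The roots of $f$ are real, simple and negative. Let $\xi_1$ be the largest one. Choose $\kappa>0$ so that, in the coordinates $(\kappa^2\xi,\kappa^3\eta)$, the rectangular period lattice of $E$ is $\pi\Z+4is\Z$ for some $s>0$. Since $0>\xi_1$, the curve is parametrized by $\kappa^2\xi=\wp(u)-\wp(t)$, $\kappa^3\eta=\wp'(u)$, for a unique $t\in(0,\pi/2)$. The point $(0,-hk)$ is $u=t$, and the oval is $u\in2is+\R/\pi\Z$. By Lemma \ref{cubic}, $F^2$ is a rotation with
\[
\rho=\frac t\pi=\frac{\int_0^\infty f^{-1/2}\,d\xi}{2\int_{\xi_1}^\infty f^{-1/2}\,d\xi}.
\]
The periods and $t$ depend analytically on the coefficients of $f$.

With $\zeta=\wp(u)-\wp(t)$, Taylor's formula gives $\wp'(u)^2=4\zeta^3+4A_2\zeta^2+(A_1\zeta+A_3)^2$. Comparing with \eqref{E} we find $A_1=\kappa(k-b)$, $A_2=\kappa^2h$ and $A_3=\kappa^3hk$. Hence $w=\kappa k$, $C=1-A_1/w$ and $\beta=A_2/w^2$.

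Consider the division values $\psi_n=(\partial_t\theta(0,s))^{n^2-1}\theta_n/\theta_1^{n^2}$. They satisfy the standard relations (see \cite[Exercises 3.7 and 6.15]{S})
\begin{gather*}
\psi_2=A_3,\qquad \psi_3=A_2\psi_2^2,\qquad \psi_4=-\wp'(2t)\psi_2^4,\qquad \psi_5=\psi_4\psi_2^3-\psi_3^3,\\
\psi_2\psi_6=\psi_3(\psi_5\psi_2^2-\psi_4^2),\qquad \psi_9=\psi_6\psi_4^3-\psi_3\psi_5^3 .
\end{gather*}
By \eqref{dt}, $\wp'(2t)=A_3-A_1A_2$. So for $n=2,3,4,5,6,9$ the quotient $\psi_n/w^{n^2-1}$ equals, respectively,
\begin{gather*}
\beta,\qquad \beta^3,\qquad -\beta^5C,\qquad -\beta^8(\beta+C),\qquad -\beta^{12}(\beta+C+C^2),\\
\beta^{27}\big[(\beta+C)^3+C^3(\beta+C+C^2)\big].
\end{gather*}
The first four values give \eqref{quot}.

We now read off the signs. From $\beta>0$ we get $t<\pi/3$. The number
\[
M:=k^2(\beta+C)=h+bk=a(k-1)+\lambda+\mu+2
\]
is greater than $2\sqrt k$. Hence $\theta_5<0$ and $t>\pi/5$. By \eqref{quot}, $t-\pi/4$ has the sign of $C$. If $-1\le b<0$, then $\psi_9$ has the sign of
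\[
M^3+b^3k(M+b^2)\ge4kM-k(M+1)>0 .
\]
So $\sin9t>0$, and $t>2\pi/9$.

Finally, on a circle in $\sg$ the map $F$ preserves orientation, because $F^2$ has no fixed points. Thus $\rho_F$ is either $\rho/2<1/6$ or $(1-\rho)/2>1/3$. It is continuous on the connected set $\{(a,k):a\ge0,\ k>k_c\}$, and for $a>0$ it tends to $\sigma_a<1/6$ as $k\to k_c$ by \cite[Section 4]{CGM}. So $\rho_F=\rho/2$.
\end{proof}

From now on $a\ne1$, and we also regard $C$, $\beta$ and $w$ as functions of $(t,s)\in(\pi/5,\pi/3)\times(0,\infty)$, through \eqref{As} and \eqref{quot}.

\begin{lem}\label{limits}
\begin{itemize}
\item[(i)] $\partial_s\log\beta>0$, and $\partial_s\log|C|>0$ for $t\ne\pi/4$.
\item[(ii)] If $(k,h)\in\reg$ tends to the point \eqref{hplus} with parameter $r\ge x_c^2$, then $s\to\infty$ and $\cos2\pi\rho\to-b/(2r)$. For $r=x_c^2$ this means that $\rho\to2\sigma_a$.
\item[(iii)] If $\beta\to0$ along points of $\reg$ on which $\rho$ stays away from $1/3$, then
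\[
4-\frac1\rho=\frac{\log(1+C/\beta)+o(1)}{\log(1/\beta)+o(1)} .
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $c_j=\cos2jt$ and $T_n=\cosh8ns$. Jacobi's product formula gives
\begin{align*}
C&=-\frac{c_1}{2(1+c_1)^2}\prod_{n\ge1}\frac{(T_n-c_1)^4(T_n-c_4)}{(T_n-c_2)^5},\\
\beta&=\frac{\sin^5t\,\sin^33t}{\sin^82t}\prod_{n\ge1}\frac{(T_n-c_1)^5(T_n-c_3)^3}{(T_n-c_2)^8}.
\end{align*}
The differences $c_1-c_2=2\sin t\sin3t$, $c_3-c_2=-2\sin t\sin5t$ and $c_4-c_2=-2\sin2t\sin6t$ are positive. So, for $j=1,3,4$, each quotient $(T_n-c_j)/(T_n-c_2)$ lies in $(0,1)$ and has positive derivative in $s$.

(ii) At the limit point $\beta>0$ and $\Delta=0$. On $[2\pi/9,\pi/3]$ the difference $c_3-c_2$ is bounded away from zero, so $\beta\to0$ uniformly as $s\to0$. Hence $s$ does not accumulate at $0$. It does not accumulate at a finite positive value either, since the limit cubic would then be smooth. So $s\to\infty$, the products tend to $1$, and
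\[
-\frac{c_1}{2(1+c_1)^2}\longrightarrow\frac{br}{(2r-b)^2}.
\]
The left side is a strictly monotone function of $c_1\in(-1,1]$, so $c_1\to-b/(2r)$. Moreover $-b/(2x_c^2)=\cos4\pi\sigma_a$.

(iii) Here $t$ stays in a compact subset of $(\pi/5,\pi/3)$, so (i) forces $s\to0$. By Poisson summation,
\[
\theta(u,s)=\sqrt{\frac{\pi}{4s}}\,\sum_{n\in\Z}(-1)^ne^{-(u-\pi/2-n\pi)^2/(4s)} .
\]
The term $n=0$ dominates for $u=t,2t,3t$, and the term $n=1$ dominates for $u=5t$, uniformly. Substituting in \eqref{quot} gives
\[
\log\frac1\beta=\frac{\pi t}{2s}+o(1),\qquad \log\Big(1+\frac C\beta\Big)=\frac{\pi(4t-\pi)}{2s}+o(1).\qedhere
\]
\end{proof}

\section{Shape of the rotation number. Proofs of Theorems \ref{onG} and \ref{offG}}\label{rot}

The next lemma, proved in Appendix \ref{appA}, is our main tool. Primes denote derivatives with respect to $s$ along a curve, and $D_0=4\beta+3C(1-C)$.

\begin{lem}\label{ode}
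Along any smooth curve $t=t(s)$, the function
\[
v=\frac1w\Big(\frac{\partial_t\theta}{\theta}+\frac{t'}2\Big)-\frac14
\]
satisfies
\begin{align}
C'/w^2&=C(1-C)(C+\tfrac12)-4\beta C+2vD_0,\label{o1}\\
(\log\beta)'/w^2&=\tfrac12-3C-2C^2-8\beta-2v(1+8C),\label{o2}\\
t''/(2w^3)&=v'/w^2+R,\qquad R:=4\beta v+C(v+\tfrac14)(6v+C+\tfrac12).\label{o3}
\end{align}
\end{lem}

The coefficients of $t'$ in \eqref{o1} and \eqref{o2} are $\partial_tC=wD_0$ and $\partial_t\log\beta=-w(1+8C)$. Eliminating $v$ between these two equations gives
\begin{equation}\label{ds}
(1+8C)\,dC+D_0\,d\log\beta=2w^2\Delta\,ds .
\end{equation}
Hence the Jacobian of $(t,s)\mapsto(C,\log\beta)$ is $2w^3\Delta>0$, and
\begin{equation}\label{drho}
2w^3\Delta\,dt=(\partial_s\log\beta)\,dC-(\partial_sC)\,d\log\beta .
\end{equation}

We apply Lemma \ref{ode} to two families of curves. The computations are in Appendix \ref{appB}.

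\begin{lem}\label{convex}
\begin{itemize}
\item[(i)] On the curve $k=\lambda^2$, $h=h_-(k)$, $\lambda>\lambda_c$, we have $ds/d\lambda<0$, and $bt''$ has the sign of $-K$, where
\[
K=a\lambda^4+4a^2\lambda^3-(2a^2-4a+3)\lambda^2-4a(a-2)(a-3)\lambda+(a-2)(a-3)^2 .
\]
\item[(ii)] On a segment of $\reg$ where $h$ is constant we have $ds/dk<0$, and $bt''$ has the sign of
\[
N=2h(k+6b)-3b^2(k-b).
\]
\end{itemize}
\end{lem}

By Lemma \ref{limits}(ii), $s\to\infty$ at the left end of each of these curves. Since $t$ is bounded, we can use the following elementary fact.
\begin{quote}
$(*)$\quad If $g$ is bounded and $C^2$ on $[s_1,\infty)$, and $g''$ has a constant nonzero sign on $(s_1,\infty)$, then $g'$ has the opposite sign on $[s_1,\infty)$.
\end{quote}

\begin{lem}\label{signK}
If $a\ge a_0$, then $K>0$ on $(\lambda_c,\infty)$. If $a=0$, then $K<0$. If $0<a<a_0$, then there is $\lambda^*>\lambda_c$ such that $K<0$ on $(\lambda_c,\lambda^*)$ and $K>0$ on $(\lambda^*,\infty)$.
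\end{lem}

\begin{proof}
For $a=0$, $K=-3\lambda^2-18$. For $a\ge2$ write
\[
K=a(\lambda^2-a)^2+4a^2\lambda(\lambda^2-a)+(4a-3)\lambda^2+\big(4a(5a-6)\lambda-8a^2\big)+(21a-18).
\]
All five terms are positive, because $\lambda^2>x_c^2>a$ and $5a-6\ge2a$.

For $0<a<2$, the signs of the coefficients show that $K/\lambda^2$ increases strictly to $+\infty$ on $(0,\infty)$. Substituting $a=x^2-2x$ and $\lambda_c=(1+x)^2/x$, with $x=x_c$, we obtain
\[
K(\lambda_c)=\frac{2(x^2-1)^2(2x+1)(3x+1)}{x^3}\,\big(2a(1+x)-1\big).
\]
The last factor has the sign of $a-a_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onG}]
We have $\rho_F=t/(2\pi)$ on the curve of Lemma \ref{convex}(i). Analyticity and the limit at $k_c$ come from Proposition \ref{theta} and Lemma \ref{limits}(ii).

If $a\ge a_0$, then $bt''<0$, so $bt'>0$ by $(*)$. Thus $b\rho_F$ is strictly decreasing in $\lambda$. If $a=0$, then $t''<0$, so $t'>0$ and $\rho_F$ is strictly decreasing. This proves (i) and (ii).

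For $a>1$ we now know that $\rho<2\sigma_a<1/3$ on the curve, and for $a<1$ we have $\rho<1/4$. So Lemma \ref{limits}(iii) applies as $\lambda\to\infty$, with
\[
\frac1\beta\sim\lambda^2,\qquad 1+\frac C\beta=\frac{a\lambda^2+2\lambda+2-a}{\lambda^2+2\lambda+2-a}.
\]
For $a>0$ it gives $4-1/\rho\sim\log a/\log k$, and for $a=0$ it gives $4-1/\rho\to-1/2$. These are the stated asymptotics.

Let $0<a<a_0$, and let $s^*$ correspond to $\lambda^*$. Now $t''$ has the sign of $K$. By $(*)$, $t'>0$ for $s\ge s^*$. For $s<s^*$ we have $t''>0$, so $t'$ has at most one zero, and such a zero is a nondegenerate minimum. It exists, because $\rho_F<1/8$ and $\rho_F\to1/8$ as $\lambda\to\infty$. Thus $1/9<\tau_a<\sigma_a$, and $\tau_a$ is analytic by the implicit function theorem.

The derivative of $\tau_a$ is $\partial_a\rho_F$, taken at fixed $\lambda$ at the minimum. At that point \eqref{drho} vanishes in the direction of $\lambda$, which gives
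\[
\partial_sC=\frac{bh\,\partial_s\log\beta}{\lambda^2\,(2h-\lambda^2-\lambda)} .
\]
In the direction of $a$, \eqref{drho} then gives
\[
2w^3\Delta\,\partial_at=\frac{\partial_s\log\beta}{\lambda^2}\Big(1+\frac{b}{(\lambda+1)(\lambda+2)-2b}\Big)>0 .
\]
Finally, fix $k>81/4$. By continuity in $a$, $\limsup_{a\to0}\tau_a$ is at most the value of $\rho_F(k)$ for $a=0$. Letting $k\to\infty$ shows that $\tau_a\to1/9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{offG}]
(i) When $k$ is fixed, so is $C$. By \eqref{drho}, $2w^3\Delta\,\partial_ht=-\partial_sC/h$. By Lemma \ref{limits}(i), $\partial_sC$ has the sign of $b$.

(ii) At the point \eqref{hplus},
\begin{equation}\label{Nplus}
N=\frac{(r-b)(2r-b)(2r+b)^2}{r^2}\,(r-2b),
\end{equation}
which has the sign of $r-2b$. Write $x=x_c$, so that $b=x^2-2x-1$. The inequality $x^2\ge2b$ is equivalent to $x\le2+\sqrt6$, that is, to $a\le a_1$.

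Suppose that $a\le a_1$. Then $N(k_c,h_c)\ge0$, $b<10$ and $x<9/2$. Note that $k+6b>0$. On the curve $k=\lambda^2$, $h=h_-(k)$ we have $\lambda>x+2$ and $\lambda^2\geq\lambda_c^2>b+6x+7$. Therefore
\[
\frac1{2\lambda}\frac{dN}{d\lambda}>2(\lambda^2+6b)+2h-3b^2>28x+38-(3b^2-14b).
\]
If $b<0$, then $3b^2-14b\le17$. If $b>0$, then $3b^2-14b<16b$, and $28x+38-16b=2(9-2x)(4x+3)>0$. So $N$ increases along this curve, and is positive on it for $\lambda>\lambda_c$. Since $N$ increases with $h$, it is positive on all of $\reg$. Lemma \ref{convex}(ii) and $(*)$ give $bt'<0$, that is, $b\,\partial_k\rho>0$.

Suppose that $a>a_1$. Let $H^\pm$ be the set of $h>h_c$ such that $\pm\partial_k\rho(k,h)>0$ for some $k$. These sets are open. They cover $(h_c,\infty)$, since $N$ is a nonzero affine function of $k$ and so $t$ is not constant on any segment. By \eqref{Nplus} and $(*)$, near the left end of the segment $h=(r-b)^3/r$ the derivative $\partial_k\rho$ has the sign of $r-2b$, provided that $r\neq2b$. As $x_c^2<2b$, both sets are nonempty. By connectedness, the open set $H^+\cap H^-$ is nonempty.

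(iii) The values of $\rho$ on the connected set $\{h_-<h<h_+\}$ form an interval, whose closure contains $2J_a$. By (i) and Proposition \ref{theta}, each of these values $\rho(k,h)$ lies strictly between $1/4$ and $2\rho_F(k)$. For $a>0$ the number $1/4$ is an endpoint of $2J_a$, so the interval is the interior of $2J_a$, which is $I_a$. For $a=0$ the interval is contained in $(2/9,1/4)$. Its closure contains $2/9$, and also $1/4$, as we see by letting $r\to\infty$ in Lemma \ref{limits}(ii).
\end{proof}

\section{The periods of the family. Proof of Corollary \ref{family}}\label{per}

For $a=1$, Proposition \ref{theta} gives $\rho=1/4$ and $\rho_F=1/8$. Since $\tau_a\to1/9$ as $a\to0^+$ and $\sigma_a\to1/6$ as $a\to\infty$, the first assertion follows from Theorems \ref{onG} and \ref{offG}.

Let $q>42$ be odd. If $7\nmid q$, choose $j\in\{\pm1,\pm2,\pm4\}$ so that $p=(q+j)/7$ is an integer. If $7\mid q$, choose $j=\pm7$ so that $p=(q+j)/7$ is not divisible by $7$. In both cases $\gcd(p,q)$ divides $j$, and hence equals $1$. Also $|p/q-1/7|<1/42$, so $p/q\in(1/9,1/6)$. For odd $q\le41$ this interval contains
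\[
\tfrac17,\ \tfrac2{13},\ \tfrac2{15},\ \tfrac2{17},\ \tfrac3{19},\ \tfrac3{23},\ \tfrac3{25},\ \tfrac4{27},\ \tfrac4{29},\ \tfrac4{31},\ \tfrac4{33},\ \tfrac4{35},\ \tfrac5{37},\ \tfrac5{39},\ \tfrac5{41}.
\]
For $q=3,5,9,11,21$ no integer in $(q/9,q/6)$ is coprime to $q$.

Now let $q>24$. If $q$ is odd, choose $j=\pm1$ so that $p=(q+j)/4$ is an integer. If $q$ is even, choose $j\in\{-2,2,4,8\}$ so that $p=(q+j)/4$ is an odd integer. Again $\gcd(p,q)=1$, and $p/q\in(2/9,1/3)$ because $-q/9<j<q/3$. For $q\le24$ this interval contains
\[
\tfrac14,\ \tfrac27,\ \tfrac3{10},\ \tfrac3{11},\ \tfrac3{13},\ \tfrac4{15},\ \tfrac5{16},\ \tfrac4{17},\ \tfrac5{18},\ \tfrac5{19},\ \tfrac5{21},\ \tfrac5{22},\ \tfrac6{23},\ \tfrac7{24}.
\]
For $q=2,3,5,6,8,9,12,14,20$ no integer in $(2q/9,q/3)$ is coprime to $q$. \qed

\appendix
\section*{Appendices}

\section{Proof of Lemma \ref{ode}}\label{appA}

Let $Z=\partial_t\theta/\theta$ and $P=-\partial_tZ$. Then $P-\wp(t)$ depends only on $s$, so $\partial_tP=-A_3$. Consider the derivation $\mathcal H=\partial_s-2Z\partial_t$. The heat equation gives $\mathcal HZ=\partial_t^2Z=A_3$. For every function $g$,
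\[
\mathcal H(\partial_tg)=\partial_t(\mathcal Hg)-2P\,\partial_tg .
\]
We apply this rule successively to $g=Z$, $P$, $\log A_3$ and $A_1$, using \eqref{dt} and $A_1^2+4A_2=12\wp$. We obtain
\begin{gather*}
\mathcal HP=A_1A_3-2P^2,\qquad \mathcal HA_3=(A_1^2+4A_2-6P)A_3,\\
\mathcal HA_1=6A_3-2PA_1,\qquad \mathcal HA_2=A_1A_3-4PA_2 .
\end{gather*}
Put $S=Z+t'/2$. Differentiation along the curve is $\mathcal H+2S\partial_t$, so
\begin{align*}
A_1'&=6A_3-8SA_2-2PA_1,\\
A_2'&=A_1A_3+2S(2A_1A_2-3A_3)-4PA_2,\\
A_3'&=(A_1^2+4A_2-2SA_1-6P)A_3,\\
S'&=A_3-2PS+t''/2 .
\end{align*}
Substitute $A_1=w(1-C)$, $A_2=w^2\beta$, $A_3=w^3\beta$ and $S=w(v+\frac14)$. The second and third equations give
\[
w'/w=w^2\big[4\beta-C(1-C)+6C(v+\tfrac14)\big]-2P .
\]
Now differentiate $C=1-A_1/w$, $\beta=A_2/w^2$ and $v=S/w-\frac14$. The terms containing $P$ cancel, and \eqref{o1}--\eqref{o3} remain. \qed

\section{Proof of Lemma \ref{convex}}\label{appB}

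In both cases we find $ds$ from \eqref{ds}, then $v$ from \eqref{o2}, and then $t''$ from \eqref{o3}. Equation \eqref{o2} can be solved for $v$ because $C\geq-1/k>-1/20$. Each identity below is between rational functions and is checked by expansion.

(i) Here $C=b/\lambda^2$, $\beta=h/\lambda^4$ and $h=(\lambda+1)^2-b$. Put
\begin{gather*}
m=h+\lambda+1,\qquad \delta=a\lambda^2+(2-6a)\lambda-(a-3)^2,\\
U=4a\lambda^2+(9-a)\lambda+2(a-2)(a-3).
\end{gather*}
Clearly $m>0$, and $U>0$ because $\lambda>9/2$. We have
\[
\Delta=\frac{m^2\delta}{\lambda^8},\qquad (1+8C)\frac{dC}{d\lambda}+D_0\frac{d\log\beta}{d\lambda}=-\frac{2mU}{\lambda^5h}.
\]
In particular $\delta>0$. By \eqref{ds}, $s$ is a parameter on the curve, and by \eqref{o2},
\[
\frac{\lambda'}{w^2}=-\frac{mh\delta}{\lambda^3U}<0,\qquad v=-\frac{b\,(\lambda^2+6a\lambda+6-2a)}{4\lambda U}.
\]
With $\ell=2a\lambda+3-a$ it follows that
\[
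\frac{dv}{d\lambda}=\frac{b\,(K+\ell U)}{\lambda^2U^2},\qquad R=\frac{b\,mh\delta\,\ell}{\lambda^5U^2}.
\]
So \eqref{o3} becomes
\[
t''=-\frac{2w^3\,mh\delta}{\lambda^5U^3}\,bK .
\]

(ii) Here $\beta/C^2=h/b^2$ is constant, so $d\log\beta=2\,dC/C$. Put
\[
D_1=8\beta+7C+2C^2=\frac{8h+7bk+2b^2}{k^2}.
\]
This is positive, since $h>k$ when $-1\le b<0$. Equations \eqref{ds} and \eqref{o2} give
\[
\frac{C'}{w^2}=\frac{2C\Delta}{D_1},\qquad v=-\frac{C(1+8C)}{4D_1}.
\]
Thus $|C|=|b|/k$ increases with $s$, and $ds/dk<0$. Along the curve,
\[
\frac{dv}{dC}=\frac{4\beta-27C^2}{2D_1^2},\qquad R=\frac{3C^2\Delta}{D_1^2}.
\]
Therefore
\[
t''=\frac{4w^3C\Delta}{D_1^3}\big(2\beta(1+6C)-3C^2(1-C)\big)=\frac{4w^3\Delta}{k^4D_1^3}\,bN ,
\]
and the lemma follows. \qed

\end{document}
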